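# Learning the Lorenz System Exactly with Six Chattering Memristive Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study determines how accurately a memristive nanowire network can learn a chaotic system when it is controlled only through its electrodes. Simulations by Xu, Gottwald and Kuncic reached a mean forecast time of 2.9 Lyapunov times on the Lorenz63 system with 2,000 nanowires. For the binary junction model of that work, with its parameter values unchanged, it is proved here that six active junctions suffice to learn the system exactly. Under a suitable load, a junction chatters between its two conductance states, and its averaged readout is an exactly quadratic function of the input. A linear output layer trained on one finite trajectory then recovers the Lorenz vector field, so the continuous-time model has an infinite forecast time. With time step $h$, the output weights remain bounded, the forecast stays near the attractor for all time, and typical forecasts last at least $(1-o(1))\ln(1/h)$ Lyapunov times. The nonlinearity is carried by high-frequency fluctuations, which one-step ridge regression provably fails to exploit in this circuit.

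## I. Introduction

Self-assembled nanowire networks are electrical circuits whose cross-points switch resistance in response to voltage [1]. In physical reservoir computing (RC), signals are applied to some wires, voltages are read from others, and only a linear output layer is trained. Feeding the output back to the input turns the network into an autonomous forecaster.

Xu, Gottwald and Kuncic [2] applied this scheme to the Lorenz63 system [3]. A simulated network of 2,000 nodes gave a mean forecast time of 2.9 Lyapunov times, and 9.0 in the best trial. Their tunnelling and binary junction models performed similarly. They also observed readouts with high-frequency fluctuations, which ridge regression suppressed and which they judged unhelpful for learning. Later studies examined spike-like responses [4] and Mackey–Glass prediction [5], but we know of no longer Lorenz63 forecast with these networks.

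Digital methods go much further. Random feature maps reach mean forecast times of 14 Lyapunov times or more [6], and polynomial regression reaches 36, or 105 with 512-bit data [7]. Approximation theorems exist for static maps computed by purpose-built resistive circuits [8,9]. None of these results says whether the gap reflects a limitation of nanowire junctions.

This study shows that, for the binary model, it does not. Six identical junctions under constant biases reproduce the Lorenz flow exactly, with no reset pulses or time multiplexing. The ingredients have long histories: sigma–delta modulation and its analysis by summation by parts [10,11], time-division multiplication [12], sliding modes [13], and regression in integral form [14]. Quadratic features underlie next-generation RC [15], and spiking networks with multiplicative synapses can implement polynomial dynamics [16]. The new observation is that the junction law of Ref. [2], under one particular load, is already an exact modulator and multiplier.

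The results are analytical, and no simulations are reported. They require a chosen electrode placement and a small time step, and they do not cover the tunnelling model.

Section II describes the model, electrodes and training. Section III A states the main theorem, which is proved in Secs. III B and III C. Section III D treats one-step regression, Sec. III E removes the load tuning, and Sec. IV concludes.

## II. Methods

The target is $\dot{\mathbf y}=F(\mathbf y)$, with flow $\Phi_t$ and

$$F(\mathbf y)=\big(10(y_2-y_1),\;\; y_1(28-y_3)-y_2,\;\; y_1y_2-\tfrac83y_3\big).$$

Normalising the data is an affine change of variables, so it is omitted. With $\mathbf c=(0,0,38)$ and $\zeta=y_3-38$, completing the square gives

$$(\mathbf y-\mathbf c)\cdot F(\mathbf y)=-10y_1^2-y_2^2-\tfrac83\zeta^2-\tfrac{304}{3}\zeta\le 1541-|\mathbf y-\mathbf c|^2. \tag{1}$$

The closed balls $B$ and $\Omega$ about $\mathbf c$, of radii 40 and 41, are therefore forward invariant. The Lorenz attractor $\mathcal A\subset B$ attracts a neighbourhood of itself and carries an ergodic physical measure $\mu$ [17]. Its largest Lyapunov exponent is $\lambda_{\max}\approx0.91$.

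An input $\mathbf u$ produces six readout voltages $\mathbf r$, and the output layer acts on $\mathbf f=(1,\mathbf u,\mathbf r)\in\mathbb R^{10}$. The first four entries, which are additional to Ref. [2], need no network. Prediction uses a skip connection:

$$\hat{\mathbf y}_{n+1}=\hat{\mathbf y}_n+hW\mathbf f_n,\qquad \mathbf u_n=\hat{\mathbf y}_n,\qquad \hat{\mathbf y}_0=\mathbf y_0. \tag{2}$$

In continuous time this reads $d\hat{\mathbf y}/dt=W\mathbf f$. The forecast time $t_f$ is $\lambda_{\max}$ times the first time at which the squared error, normalised by the signal variance, exceeds $0.4$.

### A. Memristor Model

Wires are nodes, junctions are edges, and Kirchhoff's laws hold at each instant. A junction with voltage $v$ has a state $x\in[-1,1]$ that obeys

$$\dot x=\begin{cases}\eta\,(|v|-V_{\rm set})\operatorname{sgn}v,&|v|>V_{\rm set},\\ 0,&V_{\rm reset}\le|v|\le V_{\rm set},\\ \eta q\,(|v|-V_{\rm reset})\operatorname{sgn}x,&|v|<V_{\rm reset}.\end{cases} \tag{3}$$

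Its resistance is $R_{\rm on}$ if $|x|>x_{\rm crit}$, and $R_{\rm off}$ otherwise. The parameter values are those of Ref. [2]:

$$V_{\rm set}=2V_{\rm reset}=0.01\,{\rm V},\quad q=10,\quad x_{\rm crit}=\tfrac23,\quad \eta=\tfrac{2000}{3}\,({\rm V\,s})^{-1},\quad R_{\rm off}=1000R_{\rm on}.$$

The time-stepped model solves for the voltages at the current conductances and then advances Eq. (3) by an Euler step. Reference [2] uses the step $0.005$, and here $0<h\le0.005$. Each readout may contain an arbitrary measurement error of size at most $\nu$.

The continuous-time model is discontinuous and is interpreted in Filippov's sense [13]. At $x=x_{\rm crit}$, the on-indicator $s$ may take any value in $[0,1]$, and drifts and readouts are the correspondingly weighted averages. Likewise $\operatorname{sgn}0\in[-1,1]$. The time-stepped results do not use this convention.

### B. Electrode Placement

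A *cell* consists of a readout wire, one neighbour driven at voltage $V$, and all its other neighbours grounded. Six cells are used. Their readout wires must be non-adjacent, and each driven wire must touch only its own readout wire. Any six wires at pairwise graph distance at least three allow this. Every neighbour of a readout wire then has a prescribed voltage, so the rest of the network has no influence on the readouts.

A cell is *tuned* if its load, the conductance to ground with the grounded junctions off, equals $110/R_{\rm off}$. A wire of degree 111 is already tuned. A wire of lower degree is tuned by one resistor on its readout electrode.

Cell $j$ is driven by

$$V_j=\tfrac{111}{110}U_j,\qquad U_j=V_{\rm set}(2+z_j),\qquad z_j(\mathbf u)=\mathbf a_j\cdot\mathbf u+b_j. \tag{4}$$

The requirements are that $|z_j|\le1$ on $\Omega$ and that the six matrices $\mathbf a_j\mathbf a_j^{T}$ are linearly independent. Random directions satisfy the second condition with probability one. The network starts from rest and is warmed up once by holding $z_j=0$ for $0.1$ s.

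### C. Training

The network is driven by $\mathbf u_n=\mathbf y(nh)$, taken from one trajectory $\mathbf y(t)\in B$ with $0\le t\le T$. The duration $T>0$ is arbitrary but fixed. The trajectory is assumed not to lie in the zero set of a nonzero polynomial of degree at most two. Appendix B shows that this holds for every orbit in $B$ that is neither periodic nor convergent to an equilibrium.

Ridge regression is applied to accumulated readouts:

$$W=\arg\min_W\ \big\langle|\mathbf y(nh)-\mathbf y(0)-W\mathbf R_n|^2\big\rangle+\gamma\|W\|_F^2,\qquad \mathbf R_n=h\sum_{k<n}\mathbf f_k, \tag{5}$$

where $\langle\cdot\rangle$ averages over the training steps. In continuous time the sums become integrals. Training does not use the equations of the system.

## III. Results & Discussion

### A. Lorenz System Prediction

**Theorem 1.** *Let six tuned cells be trained by Eq. (5), and let the forecast start from any $\mathbf y_0\in B$.*

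*(a) In continuous time, with $\nu=\gamma=0$, the forecast is $\hat{\mathbf y}(t)=\Phi_t(\mathbf y_0)$ for all $t\ge0$. Hence $t_f=\infty$.*

*(b) In the time-stepped model, let $\delta=h+\nu+\gamma$. There are positive constants $\delta_0,C,L$, depending only on the input layer and the training trajectory, with the following property. If $\delta\le\delta_0$, then $\|W\|\le C$ and, for all $n\geq 0$,*

$$\hat{\mathbf y}_n\in\Omega,\qquad |\hat{\mathbf y}_n-\Phi_{nh}(\mathbf y_0)|\le C\delta\,e^{Lnh}.$$

*(c) As $\delta\to0$, for $\mu$-almost every $\mathbf y_0$,*

$$t_f\ge(1-o(1))\ln(1/\delta).$$

*For every $\mathbf y_0\in\mathcal A$, moreover, $\sup_n\operatorname{dist}(\hat{\mathbf y}_n,\mathcal A)\to0$.*

In case (a), the forecast has the true attractor, Lyapunov exponents and power spectrum, since its flow is the true flow. Part (b) shows that the simulation scheme converges to this ideal limit, and that bounded readout errors enter the error bound only linearly. For small enough $\delta$, every finite forecast time is exceeded without enlarging the network.

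### B. Chattering Dynamics

Cell indices are suppressed where possible. Let $x$ be the state of the driven junction, let $s$ indicate whether it is on, and put

$$d=\frac{U-V_{\rm set}}{4V_{\rm set}}=\frac{1+z}{4}\in[0,\tfrac12].$$

**Lemma 1.** *Drive a warmed-up tuned cell with any input satisfying $|z|\le1$. Its grounded junctions never switch on, and its readout is*

$$r=\tfrac1{110}U+\tfrac9{10}\,sU. \tag{6}$$

*In continuous time, $s=d$ almost everywhere. In the time-stepped model, $\psi=(x-x_{\rm crit})/(4\eta hV_{\rm set})$ satisfies*

$$\psi_{n+1}=\psi_n+d_n-s_n,\qquad s_n=[\psi_n>0],\qquad -1<\psi_n\le\tfrac12, \tag{7}$$

*where $[\cdot]$ is 1 for a true statement and 0 otherwise.*

*Proof.* While the grounded junctions are off, the cell is a voltage divider. Its lower conductance is 110 and its upper conductance is 1 or 1000, in units of $1/R_{\rm off}$. Thus

$$(v,r)=\Big(U,\frac U{110}\Big)\ \text{ if }s=0,\qquad (v,r)=\Big(\frac U{10},\frac{10U}{11}\Big)\ \text{ if }s=1.$$

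This gives Eq. (6). Since $V_{\rm set}\le U\le3V_{\rm set}$, the junction voltage is at least $V_{\rm set}$ when off and below $V_{\rm reset}$ when on. The two drifts in Eq. (3) are $\eta(U-V_{\rm set})$ and $10\eta(U/10-V_{\rm reset})=\eta(U-5V_{\rm set})$. They combine into

$$\dot x=4\eta V_{\rm set}(d-s). \tag{8}$$

During warm-up, $x$ rises at the rate $\eta V_{\rm set}$ and reaches $x_{\rm crit}$ after $0.1$ s. In continuous time, Eq. (8) makes $|x-x_{\rm crit}|$ non-increasing. Hence $x$ stays at $x_{\rm crit}$, and $s=d$ almost everywhere.

With time stepping, Eq. (8) becomes the recursion in Eq. (7). Warm-up raises $\psi$ in steps of $\frac14$ until it enters $(-1,\frac12]$. The recursion maps $(-1,0]$ into $(-1,\frac12]$, and $(0,\frac12]$ into $(-1,0]$. The interval is therefore invariant, and two on-steps are never consecutive. Since $4\eta hV_{\rm set}\le\frac2{15}$, the state remains inside $(0,1)$.

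It remains to control a grounded junction. It has voltage $r$ and a state $\xi$ that starts at zero. Measure $\xi$ in units of $\eta hV_{\rm set}\le\frac1{30}$.

- During an on-step, $V_{\rm reset}<r\le\frac{30}{11}V_{\rm set}$, so $|\xi|$ grows by less than 2.
- During an off-step, $r\le\frac3{110}V_{\rm set}$, so a nonzero $\xi$ moves towards zero by between $4.7$ and $5$, possibly overshooting.

On-steps are isolated, so by induction $|\xi|\le5$ after each off-step and $|\xi|\le7$ after each on-step. In the original units, $|\xi|\le\frac7{30}<x_{\rm crit}$.

In continuous time, the same rates give $d|\xi|/dt\le\eta V_{\rm set}\,[2s-4.7(1-s)]<0$ whenever $\xi\ne0$, because $s\le\frac12$. Hence $\xi$ stays at zero. ∎

Equation (7) is a first-order sigma–delta modulator. The switching sequence encodes $d$, and Ohm's law multiplies that sequence by $U$. Replacing $s$ by $d$ in Eq. (6) gives the averaged readout

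$$\bar r(z)=V_{\rm set}\Big[\tfrac1{110}(2+z)+\tfrac9{40}(2+z)(1+z)\Big], \tag{9}$$

which is exactly quadratic. The load was chosen so that switching on divides the junction voltage by precisely $q$. This cancels $U$ from the difference between the two drifts.

Let $\bar{\mathbf f}(\mathbf u)=(1,\mathbf u,\bar{\mathbf r})$. By the independence of the $\mathbf a_j\mathbf a_j^T$, its ten entries form a basis of the polynomials of degree at most two. There is consequently a unique matrix $W^*$ with

$$W^*\bar{\mathbf f}(\mathbf u)=F(\mathbf u). \tag{10}$$

The instantaneous readouts are not close to their averages, but the discrepancy telescopes. Let $\mathbf e_n\in\mathbb R^{10}$ have four zero entries followed by $\frac9{10}U_{j,n}\psi_{j,n}$. Equation (7) gives

$$U_n(s_n-d_n)=-(U_{n+1}\psi_{n+1}-U_n\psi_n)+\psi_{n+1}(U_{n+1}-U_n).$$

For inputs in $\Omega$, it follows that

$$\mathbf f_n=\bar{\mathbf f}(\mathbf u_n)-(\mathbf e_{n+1}-\mathbf e_n)+O\big(|\mathbf u_{n+1}-\mathbf u_n|+\nu\big),\qquad \mathbf e_n=O(1). \tag{11}$$

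Here and below, implied constants do not depend on $n,h,\nu,\gamma$ or $\mathbf y_0$.

### C. Training and Closed-Loop Error

*Proof of Theorem 1.* Along the training trajectory, define

$$\bar{\mathbf R}(t)=\int_0^t\bar{\mathbf f}(\mathbf y(t'))\,dt',\qquad G=\frac1T\int_0^T\bar{\mathbf R}\bar{\mathbf R}^T\,dt.$$

The matrix $G$ is positive definite. Indeed, if $\mathbf w\cdot\bar{\mathbf R}$ vanishes identically, then so does its derivative $\mathbf w\cdot\bar{\mathbf f}(\mathbf y(t))$, and the assumption of Sec. II C forces $\mathbf w=0$. By Eq. (10),

$$\mathbf y(t)-\mathbf y(0)=W^*\bar{\mathbf R}(t). \tag{12}$$

In continuous time, Lemma 1 gives $\mathbf f=\bar{\mathbf f}(\mathbf u)$ almost everywhere. Thus $W^*$ is the unique minimiser of the training error. The closed loop obeys $d\hat{\mathbf y}/dt=F(\hat{\mathbf y})$ while it remains in $\Omega$, and by Eq. (1) it never leaves $B$. This proves (a).

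With time stepping, the training inputs change by $O(h)$ per step. Summing Eq. (11) gives $\mathbf R_n=\bar{\mathbf R}(nh)+O(h+\nu)$. By Eq. (12), the normal equations of Eq. (5) are

$$W\,(G+O(\delta))=W^*G+O(\delta).$$

Hence $W=W^*+O(\delta)$ for small $\delta$.

In the closed loop, the fluctuations are removed by the substitution

$$\mathbf p_n=\hat{\mathbf y}_n+hW\mathbf e_n.$$

Suppose that $\hat{\mathbf y}_0,\dots,\hat{\mathbf y}_n\in\Omega$. Lemma 1 applies through step $n$, so $\hat{\mathbf y}_{n+1}-\hat{\mathbf y}_n$, $\mathbf p_n-\hat{\mathbf y}_n$ and $\mathbf p_{n+1}-\hat{\mathbf y}_{n+1}$ are all $O(h)$. Equations (2), (10) and (11) yield

$$\mathbf p_{n+1}=\mathbf p_n+hW\bar{\mathbf f}(\hat{\mathbf y}_n)+O(h\delta)=\mathbf p_n+hF(\mathbf p_n)+O(h\delta). \tag{13}$$

By Eq. (1), for small $\delta$,

$$|\mathbf p_{n+1}-\mathbf c|^2\le(1-2h)|\mathbf p_n-\mathbf c|^2+2h\cdot1600.$$

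Thus $|\mathbf p_{n+1}-\mathbf c|\le\max(40,|\mathbf p_0-\mathbf c|)=40+O(h)$, and $\hat{\mathbf y}_{n+1}\in\Omega$. By induction, Eq. (13) holds for every $n$. Since an Euler step differs from the flow by $O(h^2)$,

$$\mathbf p_{n+1}=\Phi_h(\mathbf p_n)+O(h\delta),\qquad \mathbf p_0=\mathbf y_0+O(\delta),\qquad \hat{\mathbf y}_n=\mathbf p_n+O(\delta). \tag{14}$$

The remaining claims in (b) and (c) follow from Eq. (14) by the error-growth estimates in Appendix A. ∎

The proof of (a) uses only that $F$ is quadratic and has an invariant ball. The same construction, with $m(m+1)/2$ cells, therefore learns any such system in $\mathbb R^m$ from a trajectory that satisfies the assumption of Sec. II C.

### D. High-Frequency Fluctuations and Ridge Regression

Reference [2] regresses single increments on instantaneous readouts. In the present notation, its estimator is

$$W^{(1)}=\arg\min_W\Big\langle\Big|\frac{\mathbf y((n+1)h)-\mathbf y(nh)}h-W\mathbf f_n\Big|^2\Big\rangle+\gamma\|W\|_F^2.$$

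This estimator treats the chatter as noise in the regressors, and so misses the exact solution.

**Proposition 1.** *For six tuned cells with $\nu=0$, the distance $\|W^{(1)}-W^*\|$ stays bounded away from zero as $h,\gamma\to0$.*

*Proof.* Put $\boldsymbol\chi_n=\mathbf f_n-\bar{\mathbf f}(\mathbf y(nh))$. Equation (11) and summation by parts give $\langle\boldsymbol\chi_n\,g(nh)\rangle=O(h)$ for every fixed $C^1$ function $g$. With $H=T^{-1}\int_0^T\bar{\mathbf f}\bar{\mathbf f}^Tdt$ and the bounded matrix $\Sigma=\langle\boldsymbol\chi_n\boldsymbol\chi_n^T\rangle$, the normal equations become

$$W^{(1)}\big(H+\Sigma+O(h+\gamma)\big)=W^*H+O(h).$$

If $W^{(1)}\to W^*$ along some sequence, then $W^*\Sigma\to0$. Therefore

$$\big\langle|W^*\mathbf f_n-F(\mathbf y(nh))|^2\big\rangle=\operatorname{tr}(W^*\Sigma W^{*T})\to0. \tag{15}$$

By Eq. (6), however, $W^*\mathbf f_n$ equals one of $2^6$ affine maps $A_1,\dots,A_{64}$ evaluated at $\mathbf y(nh)$. Each $A_i-F$ has a nonzero quadratic component, so it cannot vanish along the whole trajectory. By analyticity, it vanishes at only finitely many times in $[0,T]$. The lower limit of the left side of Eq. (15) is then at least

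$$\frac1T\int_0^T\min_i|A_i(\mathbf y(t))-F(\mathbf y(t))|^2\,dt>0,$$

a contradiction. ∎

A failure of one-step regression to use a fluctuating readout thus does not show that the readout is uninformative. No claim is made that every fluctuation seen in Ref. [2] arises in this way.

One-step regression can be retained by enlarging the network. Replace each cell by $M$ copies with the same input, and read the average of their voltages. Start the copies at $\psi=0,-1/M,\dots,-(M-1)/M$. These states can be prepared during warm-up, where each step raises $\psi$ by any chosen amount in $[0,\frac12]$.

**Proposition 2.** *With these $6M$ cells and the estimator $W^{(1)}$, parts (b) and (c) of Theorem 1 hold with $\delta=h+\nu+\gamma+1/M$.*

*Proof.* By Eq. (7), the numbers $\psi_n-s_n\in(-1,0]$ of all $M$ copies are rotated by the same amount $d_n$ modulo 1. They remain equally spaced. A copy is on at step $n+1$ exactly when its number lies in $(-d_n,0]$, so the fraction of copies that are on is within $1/M$ of $d_n$. Hence, for $n\ge1$,

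$$\mathbf f_n=\bar{\mathbf f}(\mathbf u_n)+O\big(1/M+|\mathbf u_n-\mathbf u_{n-1}|+\nu\big).$$

The matrix $H$ is positive definite by the assumption of Sec. II C, so $W^{(1)}=W^*+O(\delta)$. Equation (13) now holds with $\mathbf p_n=\hat{\mathbf y}_n$ for $n\geq1$. The first step contributes an error $O(h)$, which is absorbed into the initial error. The rest of the proof is unchanged. ∎

In particular, if $h,\nu,\gamma=O(1/M)$, typical forecasts last at least $(1-o(1))\ln M$ Lyapunov times.

### E. Untuned Wires

Exactness depends on the load, but an unbounded forecast time does not. Consider a cell with no resistor and with $\ell$ grounded junctions, where $3\le\ell\le300$. Drive it by

$$V=\frac{\ell+1}{\ell}U,\qquad U=V_{\rm set}(1.025+\varepsilon z),\qquad \varepsilon=h^{1/4}\le0.025.$$

Warm-up now holds $z=0$ until the junction first switches on.

**Proposition 3.** *For any six such cells, trained by Eq. (5) with $\nu=\gamma=0$, parts (b) and (c) of Theorem 1 hold with $\delta=h^{1/4}$, except for the bound on $\|W\|$. In particular, typically $t_f\ge(\frac14-o(1))\ln(1/h)$.*

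*Proof.* The junction voltage is $U$ when off and $U/k$ when on, where $k=(\ell+1000)/(\ell+1)>4.3$. Since $V_{\rm set}\le U\le1.05V_{\rm set}$, the argument of Lemma 1 gives

$$r=\frac U\ell+\Big(1-\frac1k\Big)sU,\qquad \dot x=\eta\,[U-V_{\rm set}-s\Lambda(U)],\qquad \Lambda(U)=4V_{\rm set}+\Big(1-\frac{10}k\Big)U>0.$$

Put $\psi=(x-x_{\rm crit})/(\eta hV_{\rm set})$. An off-step raises $\psi$ by at most $0.05$, and an on-step lowers it by between $2.5$ and $5$. Thus $\psi\in(-5,0.05]$, and on-steps are isolated.

The grounded junctions see at most $0.35V_{\rm set}$ during off-steps, and between $0.76V_{\rm set}$ and $1.4V_{\rm set}$ during on-steps. In the same units, their states move towards zero by between $1.5$ and $5$ in the first case, and grow by at most $0.4$ in the second. They never exceed $5.4$, so these junctions stay off.

The state equation can be rearranged as

$$s_n=\frac{U_n-V_{\rm set}}{\Lambda(U_n)}-\frac{V_{\rm set}}{\Lambda(U_n)}(\psi_{n+1}-\psi_n).$$

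The averaged readout and its curvature are therefore

$$\bar r(U)=\frac U\ell+\Big(1-\frac1k\Big)\frac{U(U-V_{\rm set})}{\Lambda(U)},\qquad \bar r''(U)=\Big(1-\frac1k\Big)\frac{8V_{\rm set}\Lambda(V_{\rm set})}{\Lambda(U)^3}>0.$$

Unregularised least squares is unaffected by an invertible linear change of features. We may thus subtract from each readout the first-order Taylor polynomial of $\bar r$ in $z$, and divide by the second-order coefficient, which has order $\varepsilon^2$. The new averaged readouts are $z_j^2+O(\varepsilon)$.

With $\bar{\mathbf f}=(1,\mathbf u,z_1^2,\dots,z_6^2)$, Eq. (11) becomes

$$\mathbf f_n=\bar{\mathbf f}(\mathbf u_n)-(\mathbf e_{n+1}-\mathbf e_n)+O\big(\varepsilon+\varepsilon^{-1}|\mathbf u_{n+1}-\mathbf u_n|\big),\qquad \mathbf e_n=O(\varepsilon^{-2}).$$

In this basis, training gives $W=W^*+O(\varepsilon+h\varepsilon^{-2})$. In the closed loop, both $\hat{\mathbf y}_{n+1}-\hat{\mathbf y}_n$ and $\mathbf p_n-\hat{\mathbf y}_n$ are $O(h\varepsilon^{-2})$. The remainder in Eq. (13) is then $O\big(h(\varepsilon+h\varepsilon^{-3})\big)=O(h\cdot h^{1/4})$, and the proof concludes as before. ∎

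This version uses electrode placement and input voltages alone. It applies to any network containing six wires, with degrees between 4 and 301, at pairwise distance at least three.

## IV. Conclusions

The binary nanowire model that was found to forecast Lorenz63 for a few Lyapunov times can reproduce it exactly. Six loaded junctions supply all quadratic features, and linear regression on one trajectory finds the output weights. The information lies in the duty cycle of the fastest fluctuations, and it is recovered by accumulating the readouts or averaging them over staggered cells.

These results have three limits. First, the time-stepped bounds are asymptotic, and no forecast time is claimed at the step $0.005$ of Ref. [2]. Second, the electrodes are placed deliberately rather than at random. Third, the mechanism needs a jump in conductance. A tunnelling junction can come to rest at an intermediate conductance with $V_{\rm reset}\le v\le V_{\rm set}$, so Lemma 1 does not apply to it. Whether fabricated junctions switch abruptly enough to follow Eq. (9) is a question that could be tested with a single junction and a resistor.

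## Appendix A: Growth of Forecast Errors

Assume Eq. (14), with $\mathbf p_n\in\Omega$ and $h\le\delta$. Let $L$ be a Lipschitz constant of $F$ on the invariant ball $\Omega$. Summing the one-step errors gives

$$|\mathbf p_{n+k}-\Phi_{kh}(\mathbf p_n)|\le Ch\delta\sum_{i<k}e^{Lih}\le (C/L)\,\delta\,e^{Lkh}.$$

Taking $n=0$ proves the error bound in Theorem 1(b). Writing $\mathbf p(t)=\mathbf p_{\lfloor t/h\rfloor}$, we also obtain, for each fixed $\tau$ and all $t\geq0$,

$$|\mathbf p(t+\tau)-\Phi_\tau(\mathbf p(t))|\le C_\tau\delta. \tag{A1}$$

**Typical initial conditions.** Write $\lambda=\lambda_{\max}$ and fix $\epsilon>0$. By the definition of $\lambda$, all large $\tau$ satisfy $\int\ln\|D\Phi_\tau\|\,d\mu<(\lambda+\epsilon)\tau$. The time-$\tau$ map of an ergodic flow is ergodic for all but countably many $\tau$ [18], so choose $\tau$ with both properties.

Let $a(\mathbf y)$ be the maximum of $\ln\|D\Phi_\tau\|$ over the ball of radius $\varrho$ about $\mathbf y$. For small $\varrho$, uniform continuity gives $\bar a=\int a\,d\mu<(\lambda+2\epsilon)\tau$. Put $D_k=|\mathbf p(k\tau)-\Phi_{k\tau}(\mathbf y_0)|$. While $D_k\le\varrho$, Eq. (A1) implies

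$$D_{k+1}\le e^{a(\Phi_{k\tau}(\mathbf y_0))}D_k+C_\tau\delta.$$

Let $S_k=\sum_{i<k}a(\Phi_{i\tau}(\mathbf y_0))$. By Birkhoff's theorem, for $\mu$-almost every $\mathbf y_0$ there is a constant $K$ with $|S_k-k\bar a|\le\epsilon\tau k+K$ for all $k$. Hence $S_k-S_i\le(\lambda+4\epsilon)\tau k+2K$ for $i\le k$. Iterating the recursion gives

$$D_k\le C'(k+1)\,\delta\,e^{(\lambda+4\epsilon)\tau k},$$

where $C'$ may depend on $\mathbf y_0$ and $\epsilon$.

As $\delta\to0$, this bound tends to zero uniformly for $k\tau\le\ln(1/\delta)/(\lambda+5\epsilon)$. The condition $D_k\le\varrho$ therefore persists throughout that range. Between multiples of $\tau$, the error is at most a constant times $D_k+\delta$. Consequently

$$\liminf_{\delta\to0}\frac{t_f}{\ln(1/\delta)}\ge\frac{\lambda}{\lambda+5\epsilon}.$$

Letting $\epsilon\to0$ along a sequence proves the first claim in (c).

**Distance to the attractor.** Let $\mathcal A_\varrho$ be the $\varrho$-neighbourhood of $\mathcal A$. For small $\varrho$, there is a $\tau$ with $\Phi_\tau(\mathcal A_\varrho)\subset\mathcal A_{\varrho/2}$. If $\mathbf y_0\in\mathcal A$ and $\delta$ is small, then $\mathbf p(t)\in\mathcal A_\varrho$ for $t\le\tau$ by (b). Equation (A1) extends this to all $t$ once $C_\tau\delta<\varrho/2$. This proves the second claim.

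## Appendix B: Admissible Training Trajectories

A Darboux polynomial is a nonconstant polynomial $P$ that divides $F\cdot\nabla P$. For the Lorenz system with parameters $(\sigma,\rho,\beta)$ and $\sigma\ne0$, the classification in Refs. [19,20] shows that one can exist only if $\beta\in\{0,1,4,2\sigma,6\sigma-2\}$. None exists for $\sigma=10$ and $\beta=8/3$.

Suppose that a nonzero polynomial vanishes on a segment of an orbit in $B$. By analyticity it vanishes on the whole forward orbit. The ideal $I$ of real polynomials that vanish on this orbit is prime, again by analyticity, and is closed under $F\cdot\nabla$.

If $I$ had height one, it would be generated by a single polynomial, which would be a Darboux polynomial. So $I$ has height at least two, and the orbit lies in a real algebraic set of dimension at most one. Within $B$, such a set is a finite union of points and arcs.

A non-constant, non-periodic orbit is injective. It therefore eventually remains in one arc and moves monotonically along it, so it converges to an equilibrium. Every segment of an orbit in $B$ that is neither periodic nor convergent thus satisfies the assumption of Sec. II C.
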